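# Vandermonde matrices with nodes in the unit disk: a short proof from Cauchy's determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubel and Bölcskei bounded the extremal singular values of Vandermonde matrices with nodes in the unit disk, using two deep generalizations of Hilbert's inequality. We give a short, self-contained proof of their whole theorem, with somewhat better bounds. It uses only Cauchy's determinant, two short lemmas on a multiaffine polynomial, and one-variable calculus. As a by-product, the weighted Hilbert inequality of Montgomery and Vaughan holds with constant $2\pi/\sqrt3$.

## 1. Introduction

Let $N\ge K\ge2$, and let $z_k=r_ke^{2\pi i\xi_k}$ with $0<r_k\le1$ for $1\le k\le K$. Write $\|x\|$ for the distance from $x$ to the nearest integer, and assume that
$$\delta_k=\min_{l\ne k}\|\xi_k-\xi_l\|>0 .$$
Put $\delta=\min_k\delta_k$. Note that $\delta_k\le 1/2$ and $\delta\le1/K$. Let $V=(z_k^n)_{0\le n<N,\ 1\le k\le K}$, and let
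$$\varphi_N(r)=\int_0^N r^{2t}\,dt ,$$
which equals $(r^{2N}-1)/(2\ln r)$ for $r<1$ and $N$ for $r=1$.

**Theorem A** (Aubel and Bölcskei [1, §5.2]).

(a) *For both $M=N$ and $M=N-1$,*
$$\sigma_{\min}^2(V)\ge\min_k\frac1{r_k}\Big[\varphi_N(r_k)-\frac{42}{\pi\delta_k}(1+r_k^{2N})\Big],$$
$$\sigma_{\max}^2(V)\le\max_k\frac1{r_k}\Big[\varphi_M(r_k)+\frac{42}{\pi\delta_k}(1+r_k^{2M})\Big].$$

(b) *If all $r_k$ equal $A<1$, then, with $q=A^2$,*
$$\sigma_{\min}^2(V)\ge\frac{q^{1/\delta-1}-q^{N-1/2}}{\delta(1-q^{1/\delta})},\qquad 
\sigma_{\max}^2(V)\le\frac{1-q^{N-1+1/\delta}}{\delta(1-q^{1/\delta})}.$$

The formulas in (b) are those of [1], rewritten in terms of $q$. The condition number bounds of [1] follow by division.

### The known proof

The only proof I know of is the one in [1]. It has four ingredients.

1. The Montgomery–Vaaler inequality [6] for the kernel $1/(\rho_k+\overline{\rho_l})$. Its proof uses $H^2$ theory, the Hardy–Littlewood maximal theorem, and a quadratic-form estimate of Montgomery and Vaughan [7]; see the account in [13].
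2. The Graham–Vaaler inequalities [5], which rest on the construction of extremal entire majorants and minorants of a truncated exponential.
3. A transference from the line to the circle by Fejér summation.
4. Cohen's dilatation trick, which replaces $N$ by $N-1$.

Carneiro and Littmann [2] gave a short proof, by extremal functions, of the undamped case of the first ingredient. That case corresponds to nodes on the unit circle.

### What is new

We use none of these four ingredients, and we prove the following stronger statement. For Hermitian matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite, and $X\prec Y$ that it is positive definite.

**Theorem 1.**

(a) *For all nodes as above,*
$$\operatorname{diag}\Big(\frac1{r_k}\Big[\varphi_N(r_k)-\frac{11+4r_k^{2N}}{\delta_k}\Big]\Big)\preceq V^*V\preceq
\operatorname{diag}\Big(\frac1{r_k}\Big[\varphi_{N-1}(r_k)+\frac{4+11r_k^{2N}}{\delta_k}\Big]\Big).$$

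(b) *If all $r_k$ equal $A<1$, then, with $q=A^2$,*
$$\frac{q^{1/\delta-1}-q^{N}}{\delta(1-q^{1/\delta})}\,I\preceq V^*V\preceq\frac{1-q^{N-1+1/\delta}}{\delta(1-q^{1/\delta})}\,I .$$

Theorem 1 implies Theorem A, because $11<42/\pi$, $\varphi_{N-1}\le\varphi_N$, $r_k^{2N}\le r_k^{2N-2}$ and $q^N<q^{N-1/2}$.

The idea is that Cauchy's determinant turns the required matrix inequalities into the positivity of an explicit polynomial on a box. A short induction then gives (a). The positivity persists when the nodes move apart, so (b) reduces to a regular polygon, where the matrix is circulant.

The polynomial is the partition function of a repulsive lattice gas. Reading Cauchy's determinant as the weight of a gas goes back at least to Gaudin [4]. Lemma 2 below is the criterion of Dobrushin [3] and Sokal [12], whose inductive method is implicit in Shearer [11]; see [10, Theorem 5.1]. Lemma 3 is also known in that subject [10, §2]. We prove both in full. The new step is their application to these matrix inequalities.

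Sections 2–4 contain the entire proof. Section 5 gives the by-product and is not needed for Theorem 1.

## 2. Reduction to a polynomial

All terms in Theorem 1(a) are continuous in the radii $r_k\in(0,1]$, so we may assume that every $r_k<1$. Put
$$G_{kl}=\frac1{1-\overline{z_k}z_l},\qquad g_k=G_{kk}=\frac1{1-r_k^2}.$$
As in [1], summing a geometric series gives $V^*V=G-D^*GD$ with $D=\operatorname{diag}(z_k^N)$. Hence any bounds $\operatorname{diag}(a_k)\preceq G\preceq\operatorname{diag}(b_k)$ imply
$$\operatorname{diag}(a_k-r_k^{2N}b_k)\preceq V^*V\preceq\operatorname{diag}(b_k-r_k^{2N}a_k).\tag{1}$$

It therefore suffices to bound $G$. Normalize it by setting
$$\Gamma_{kl}=\frac{G_{kl}}{\sqrt{g_kg_l}},\qquad 
w_{kl}=1-|\Gamma_{kl}|^2=\Big|\frac{z_k-z_l}{1-\overline{z_k}z_l}\Big|^2 .$$
Cauchy's determinant formula says that the principal minor of $\Gamma$ indexed by $S\subseteq[K]=\{1,\dots,K\}$ is
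$$\det\Gamma_S=w(S):=\prod_{k,l\in S,\ k<l}w_{kl}.\tag{2}$$
Indeed, Gaussian elimination of an index $j$ leaves the entries $\Gamma_{kl}-\Gamma_{kj}\Gamma_{jl}=\overline{f(z_k)}\,\Gamma_{kl}\,f(z_l)$, where $f(z)=(z-z_j)/(1-\overline{z_j}z)$, and (2) follows by induction. In particular $\Gamma$ is positive definite.

For any symmetric array $w$ with entries in $[0,1]$ and zero diagonal, define
$$Z_w(t)=\sum_{S\subseteq[K]}w(S)\prod_{k\in S}(-t_k).$$
This polynomial is affine in each $t_k$, and $Z_w(0)=1$. Write $[0,p]$ for the box $\prod_k[0,p_k]$. For the array $w$ of our nodes and any $p\in(0,\infty)^K$, we have
$$\Gamma\prec\operatorname{diag}(1/p_k)\iff Z_w>0\text{ on }[0,p].\tag{3}$$

To see this, let $M_t=(\sqrt{t_kt_l}\,\Gamma_{kl})$. Expansion in principal minors and (2) give $Z_w(t)=\det(I-M_t)$. The left side of (3) says that $M_p$ has norm less than $1$. In that case so does every $M_t$ with $t\in[0,p]$, and therefore $Z_w(t)>0$. Otherwise $M_p$ has an eigenvalue $\lambda\ge1$, and $Z_w(p/\lambda)=0$.

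## 3. Arbitrary moduli

**Lemma 2** (Dobrushin, Sokal). *Let $y_1,\dots,y_K>0$ and*
$$p_k=\frac{y_k}{1+y_k}\prod_{l\ne k}\big(1+(1-w_{kl})y_l\big)^{-1}.$$
*Then $Z=Z_w$ is positive on $[0,p]$.*

*Proof.* Let $t^{(k)}$ denote $t$ with its $k$th coordinate set to zero. We show that
$$0<Z(t^{(k)})\le(1+y_k)Z(t)\qquad\text{for all }t\in[0,p]\text{ and all }k,$$
by induction on the number of nonzero coordinates of $t$. The case $t=0$ is trivial. For $t\ne0$ it suffices to treat those $k$ with $t_k>0$, since this gives $Z(t)>0$, which settles the remaining $k$.

Put $u=t^{(k)}$. Separating the sets $S$ that contain $k$ gives
$$Z(t)=Z(u)-t_k\,Z\big((w_{kl}u_l)_l\big).$$
The induction hypothesis applies to every $v\in[0,u]$. Since $Z$ is affine in $v_l$, multiplying $v_l$ by $w_{kl}$ changes $Z(v)$ into
$$w_{kl}Z(v)+(1-w_{kl})Z(v^{(l)})\le\big(1+(1-w_{kl})y_l\big)Z(v).$$
Start from $u$ and do this for each $l\ne k$ in turn. As $t_k\le p_k$, we obtain $t_kZ((w_{kl}u_l)_l)\le\frac{y_k}{1+y_k}Z(u)$. Hence $Z(t)\ge Z(u)/(1+y_k)>0$. ∎

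Given any weights $m_l>0$, take $y_l=m_lg_l$. Then $(1-w_{kl})y_l=m_l|G_{kl}|^2/g_k$. Lemma 2 and (3) give $G\preceq\operatorname{diag}(g_k/p_k)$. Using $1+x\le e^x$, we conclude that
$$G\preceq\operatorname{diag}\Big(\Big(g_k+\frac1{m_k}\Big)e^{s_k/g_k}\Big),\qquad 
s_k=\sum_{l\ne k}m_l|G_{kl}|^2.\tag{4}$$

### Proof of Theorem 1(a)

**Step 1: the upper bound for $G$.** Choose $m_l=r_l\delta_l$. We claim that
$$s_k\le g_k\qquad\text{and}\qquad s_k\le\frac1{4m_k}.\tag{5}$$

Fix $k$ and let
$$h(x)=\frac1{|1-r_ke^{2\pi ix}|^{2}}=\frac1{(1-r_k)^2+4r_k\sin^2\pi x}.$$
This function is even, and its integral over a period is $\sum_{n\ge0}r_k^{2n}=g_k$. On $(0,\frac12]$ it is decreasing and at most $1/(16r_kx^2)$. For $|\zeta|\le1$ we have
$$|1-r_l\zeta|^2-r_l|1-\zeta|^2=(1-r_l)(1-r_l|\zeta|^2)\ge0 .$$
Taking $\zeta=r_ke^{2\pi i(\xi_l-\xi_k)}$ gives $r_l|G_{kl}|^2\le h(\xi_l-\xi_k)$. Thus
$$s_k\le\sum_{l\ne k}\delta_l\,h(\xi_l-\xi_k).$$

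Represent the differences $\xi_l-\xi_k$ in $(-\frac12,\frac12]$. Let $x_1<x_2<\cdots$ be the positive ones, if there are any, and put $x_0=0$. The node at $x_j$ has $\delta_l\le x_j-x_{j-1}$, so these nodes contribute at most $\sum_j(x_j-x_{j-1})h(x_j)$. This lower Riemann sum is at most $\int_0^{1/2}h=g_k/2$. Since $x_1\ge\delta_k$, it is also at most
$$x_1h(x_1)+\int_{x_1}^{1/2}h\le\frac2{16r_kx_1}\le\frac1{8m_k}.$$
The negative differences obey the same two bounds, which proves (5).

Since $e^x\le1+2x$ on $[0,1]$, (5) shows that the $k$th diagonal entry in (4) is at most $g_k+2s_k+3/m_k\le g_k+7/(2m_k)$. In other words,
$$E:=G-\operatorname{diag}(g_k)\ \preceq\ B:=\operatorname{diag}\Big(\frac7{2r_k\delta_k}\Big).$$

**Step 2: the lower bound for $G$.** Entrywise conjugation gives $\overline E\preceq B$, and hence $R:=(E+\overline E)/2\preceq B$. The entries of $R$ are nonnegative, because $\operatorname{Re}(1-\overline{z_k}z_l)>0$. So for $x\in\mathbb C^K$ and $|x|=(|x_k|)_k$,
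$$-x^*Rx\le|x|^TR\,|x|\le|x|^TB\,|x|=x^*Bx .$$
Thus $R\succeq-B$, and $E=2R-\overline E\succeq-3B$.

**Step 3: conclusion.** Put $\psi_k=(1-r_k^{2N})g_k=\sum_{n=0}^{N-1}r_k^{2n}$. Inserting $-3B\preceq E\preceq B$ in (1) gives
$$\operatorname{diag}\Big(\psi_k-\frac{21+7r_k^{2N}}{2r_k\delta_k}\Big)\preceq V^*V\preceq\operatorname{diag}\Big(\psi_k+\frac{7+21r_k^{2N}}{2r_k\delta_k}\Big).$$
Comparing sums with integrals, we have
$$\varphi_N(r_k)-1\le\sum_{n=1}^Nr_k^{2n}\le r_k\psi_k\le\psi_k\le\varphi_{N-1}(r_k)+1 .$$
Since $1\le1/(2\delta_k)$, Theorem 1(a) follows. ∎

## 4. Equal moduli

**Lemma 3.** *If $w'\le w$ entrywise and $Z_{w'}>0$ on $[0,p]$, then $Z_w>0$ on $[0,p]$.*

*Proof.* By raising one pair of entries at a time, we may assume that $w$ and $w'$ differ only at the pair $\{k,l\}$. Only the sets $S\supseteq\{k,l\}$ are affected, so for $t\in[0,p]$,
$$Z_w(t)-Z_{w'}(t)=(w_{kl}-w'_{kl})\,t_kt_l\,Z_{w'}\big((w'_{jk}w'_{jl}t_j)_j\big).$$
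The last argument lies in $[0,p]$, so the right side is nonnegative. ∎

### Proof of Theorem 1(b)

Number the nodes in cyclic order and put $\theta=K\delta\le1$. We compare them with the regular polygon
$$z_k'=A^{1/\theta}e^{2\pi ik/K},$$
whose associated matrices we denote by $\Gamma'$ and $w'$.

**Step 1: $w\ge w'$.** Write $A=e^{-d}$ and $x=\|(k-l)/K\|$. Each of the two arcs between $\xi_k$ and $\xi_l$ contains at least $Kx$ gaps, so $\frac12\ge\|\xi_k-\xi_l\|\ge\theta x$. Concavity gives $\sin(\pi\theta x)\ge\theta\sin\pi x$, and convexity gives $\sinh d\le\theta\sinh(d/\theta)$. Therefore
$$\sqrt{\frac{w_{kl}}{1-w_{kl}}}=\frac{|z_k-z_l|}{1-A^2}=\frac{\sin(\pi\|\xi_k-\xi_l\|)}{\sinh d}\ \ge\ \frac{\sin\pi x}{\sinh(d/\theta)}=\sqrt{\frac{w'_{kl}}{1-w'_{kl}}}\,.$$

**Step 2: comparison of spectra.** Let $\alpha$ and $\beta$ be the least and greatest eigenvalues of $\Gamma'$. We show that every eigenvalue $\lambda$ of $\Gamma$ lies in $[\alpha,\beta]$.

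By (3), $Z_{w'}$ is positive on $[0,1/\beta)^K$. By Lemma 3, so is $Z_w$. Since $Z_w(1/\lambda,\dots,1/\lambda)=\det(I-\Gamma/\lambda)=0$, we get $\lambda\le\beta$.

For the other bound, put $c_k=\prod_{l\ne k}w_{kl}>0$. Comparing the exponents of each $w_{kl}$ shows that $w(S^c)\prod_{k\in S}c_k=w([K])\,w(S)$. Hence, by (2), for every real $\tau$,
$$\det(\Gamma-\tau I)=\sum_S(-\tau)^{|S|}w(S^c)=w([K])\,Z_w\Big(\frac\tau{c_1},\dots,\frac\tau{c_K}\Big).\tag{6}$$
Taking $\tau=\lambda$ shows that $\lambda/c_k\ge1/\beta$ for some $k$.

For the polygon, the corresponding products have a common value $c'$, and $c'\le c_k$ by Step 1. Since $Z_{w'}(1/\beta,\dots,1/\beta)=0$, identity (6) for $\Gamma'$ shows that $c'/\beta$ is an eigenvalue of $\Gamma'$. Thus $\lambda\ge c'/\beta\ge\alpha$.

**Step 3: the polygon.** Put $Q=q^{1/\theta}$, so that $Q^K=q^{1/\delta}$. The matrix
$$\Gamma'_{kl}=(1-Q)\sum_{n\ge0}Q^ne^{2\pi in(l-k)/K}$$
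is circulant, with eigenvalues $K(1-Q)Q^j/(1-Q^K)$ for $0\le j<K$. Apply Bernoulli's inequality $u^{1/\theta}-1\ge(u-1)/\theta$ at $u=q$ and at $u=1/q$. As $K/\theta=1/\delta$, this gives
$$\beta=\frac{K(1-Q)}{1-Q^K}\le\frac{1-q}{\delta(1-q^{1/\delta})},\qquad
\alpha=\frac{K(Q^{-1}-1)Q^K}{1-Q^K}\ge\frac{(1-q)\,q^{1/\delta-1}}{\delta(1-q^{1/\delta})}.$$
Since $G=\Gamma/(1-q)$, Step 2 yields
$$\frac{q^{1/\delta-1}}{\delta(1-q^{1/\delta})}\,I\preceq G\preceq\frac1{\delta(1-q^{1/\delta})}\,I .$$
Now (1) gives Theorem 1(b). ∎

**Remarks.**

1. Both bounds in Theorem 1(b) are attained. For a regular $K$-gon of radius $A$, we have $\delta=1/K$, and the eigenvalues of $V^*V$ are $K\sum_{0\le n<N,\ n\equiv j\ (\mathrm{mod}\ K)}q^n$. The one with $j=0$ equals the upper bound when $N\equiv1\pmod K$. The one with $j=K-1$ equals the lower bound when $N\equiv-1\pmod K$.
2. Letting $A\to1$ gives $(N+1-1/\delta)I\preceq V^*V\preceq(N-1+1/\delta)I$ for nodes on the unit circle. These are the known bounds furnished by Selberg's extremal functions. The upper one is the sharp large sieve inequality of Selberg and Cohen.

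## 5. A by-product: the weighted Hilbert inequality

Let $u_1,\dots,u_K$ be distinct reals and $\gamma_k=\min_{l\ne k}|u_k-u_l|$. Montgomery and Vaughan [7] proved that
$$\Big|\sum_{k\ne l}\frac{a_k\overline{a_l}}{u_k-u_l}\Big|\le C\sum_k\frac{|a_k|^2}{\gamma_k}\qquad(a\in\mathbb C^K)\tag{7}$$
with $C=3\pi/2$. Preissmann [8] obtained $C\approx4.1325$. Rodgers [9] records this as the best bound in the literature, and proves that $C=\pi$ fails. Selberg claimed $C=3.2$, but no record of his argument is known.

**Corollary 4.** *Inequality (7) holds with $C=2\pi/\sqrt3\approx3.6276$.*

*Proof.* Let $\mu_k>0$, and let $\varepsilon>0$ be small. Apply (4) with $z_k=re^{i\varepsilon u_k}$ and $m_k=\varepsilon\mu_k$, and subtract $\operatorname{diag}(g_k)$ from both sides. As $r\uparrow1$ we have $g_k\to\infty$ while $s_k$ converges, so the $k$th entry on the right tends to
$$\frac1{m_k}+\sum_{l\ne k}\frac{m_l}{|1-e^{i\varepsilon(u_l-u_k)}|^{2}}.$$
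Now multiply by $\varepsilon$ and let $\varepsilon\to0$. The Hermitian matrix $H$ with zero diagonal and $H_{kl}=i/(u_l-u_k)$ then satisfies
$$H\preceq\operatorname{diag}\Big(\frac1{\mu_k}+\sum_{l\ne k}\frac{\mu_l}{(u_k-u_l)^2}\Big).$$
The same bound holds for $\overline H=-H$.

The spacing lemma of Preissmann and Shan ([8, Lemme 1]; see also [13, §2.2]) states that
$$\sum_{l\ne k}\frac{\gamma_l}{(u_k-u_l)^2}\le\frac{\pi^2}{3\gamma_k}.$$
With $\mu_l=\sqrt3\,\gamma_l/\pi$, the $k$th diagonal entry above is therefore at most $2\pi/(\sqrt3\,\gamma_k)$. ∎

## References

1. C. Aubel and H. Bölcskei, *Vandermonde matrices with nodes in the unit disk and the large sieve*, Appl. Comput. Harmon. Anal. 47 (2019), 53–86; arXiv:1701.02538.
2. E. Carneiro and F. Littmann, *Monotone extremal functions and the weighted Hilbert's inequality*, Port. Math. 81 (2024), 127–134.
3. R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59–81.
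4. M. Gaudin, *Une famille à un paramètre d'ensembles unitaires*, Nuclear Phys. 85 (1966), 545–575.
5. S. W. Graham and J. D. Vaaler, *A class of extremal functions for the Fourier transform*, Trans. Amer. Math. Soc. 265 (1981), 283–302.
6. H. L. Montgomery and J. D. Vaaler, *A further generalization of Hilbert's inequality*, Mathematika 46 (1999), 35–39.
7. H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.
8. E. Preissmann, *Sur une inégalité de Montgomery–Vaughan*, Enseign. Math. 30 (1984), 95–113.
9. B. Rodgers, *On the optimal constant in the Montgomery–Vaughan weighted Hilbert inequality*, arXiv:2608.12315 (2026).
10. A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005), 1151–1261; arXiv:cond-mat/0309352.
11. J. B. Shearer, *On a problem of Spencer*, Combinatorica 5 (1985), 241–245.
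12. A. D. Sokal, *Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions*, Combin. Probab. Comput. 10 (2001), 21–77.
13. W. Yangjit, *On the Montgomery–Vaughan weighted generalization of Hilbert's inequality*, arXiv:2203.14950.
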